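\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\pd}{\operatorname{PD}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
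\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Proper Partial Resolutions of Symplectic Varieties]{Poisson Deformations of Proper Partial Resolutions of Symplectic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho: X' \to X$ be a proper crepant birational morphism of symplectic varieties. For $X$ conical and affine and $\rho$ projective, San Miguel Malaney, extending work of Namikawa, identified the base of the universal Poisson deformation of $X'$ with the quotient of a vector space $\fP_X$ by a parabolic subgroup $W_{X'}$ of the Namikawa Weyl group $W_X$. We generalize this to all $X$ and all $\rho$. We define a period map with values in $\fP_X/W_X$, and we prove that a Poisson deformation of $X'$ over an Artinian base is the same thing as a Poisson deformation of $X$ together with a lift of its period to $\fP_X/W_{X'}$. If $H^1(X,\cO_X)=H^2(X,\cO_X)=0$, the period map is an isomorphism. For conical $X$ we construct the universal graded deformation of every proper crepant partial resolution, projective or not. It follows that all proper crepant resolutions of a conical symplectic singularity are diffeomorphic.
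\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper describes how the Poisson deformations of a symplectic variety change under a proper crepant birational morphism.

\subsection{Motivation}

The basic example is a Kleinian singularity $S$ with Cartan subalgebra $\ft$ and Weyl group $W$. By work of Brieskorn and Grothendieck (see \cite{Slo}), $S$ deforms over $\ft/W$ and its minimal resolution deforms over $\ft$. To deform the resolution is to deform $S$ and lift the parameter to $\ft$.

Namikawa carried this picture to higher dimensions. He proved in \cite{Na1} that Poisson deformations of affine symplectic varieties are unobstructed. For conical $X$, he showed in \cite{Na2} that the deformation space of a projective crepant resolution is a Galois cover of that of $X$, with group a product $W_X$ of Weyl groups. See \cite{Lo} for $\Q$-factorial terminalizations. San Miguel Malaney \cite{SMM} then treated a projective crepant partial resolution $X'$ of $X$, covered by a $\Q$-factorial terminalization $Y$. His main theorem \cite[Theorem 7.3]{SMM} gives a diagram of universal graded deformations
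\begin{equation}\label{old}
\begin{tikzcd}
\cY \arrow[r]\arrow[d] & \cX' \arrow[r]\arrow[d] & \cX \arrow[d]\\
\fP_X \arrow[r] & \fP_X/W_{X'} \arrow[r] & \fP_X/W_X,
\end{tikzcd}
\end{equation}
where $\fP_X=H^2(Y_{\reg},\C)$ and $W_{X'}\subset W_X$ is a parabolic subgroup.

This theorem assumes that $X$ is affine, that $X$ is conical, and that $X'\to X$ is projective. The first two assumptions exclude character varieties and moduli spaces of Higgs bundles or sheaves. Every symplectic singularity is now known to be formally conical \cite{XZ}, but that is a local statement, and we do not use it. For compact varieties there are analogous Galois covers, due to Markman \cite{Ma} and to Lehn, Mongardi and Pacienza \cite{LMP}. The third assumption excludes the nonprojective crepant resolutions found by Arbo and Proudfoot \cite{AP}, Hubbard \cite{Hu}, and Kaplan and Schedler \cite{KS}. The introduction of \cite{KS} raises the question of whether different proper crepant resolutions of one singularity are diffeomorphic.

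\subsection{Outline of Results}

To any symplectic variety $X$ we attach a vector space $\fP_X$, a reflection group $W_X$, and a period map from the groupoids $\PD_X$ of Poisson deformations to the formal completion of $B_X:=\fP_X/W_X$ at zero. If $\rho:X'\to X$ is proper, birational and crepant, then $\fP_{X'}=\fP_X$ and $W_{X'}$ is a parabolic subgroup of $W_X$. Our main result, Theorem \ref{Main}, says that the square
\[
\begin{tikzcd}
\PD_{X'} \arrow[r,"\per_{X'}"]\arrow[d,"\rho_*"'] & \hat B_{X'} \arrow[d]\\
\PD_{X} \arrow[r,"\per_X"] & \hat B_X
\end{tikzcd}
\]
is Cartesian, with no further hypothesis on $X$ or $\rho$. In particular $\rho_*$ is always finite and flat of degree $[W_X:W_{X'}]$, even when the deformation functors have infinite dimensional tangent spaces.

By Theorem \ref{Torelli}, both period maps are isomorphisms when $H^1(X,\cO_X)=H^2(X,\cO_X)=0$. This gives the formal version of \eqref{old} for, among others, every affine $X$ and every proper $\rho$. Neither vanishing condition can be omitted (Example \ref{sharp}), so in general the Cartesian square has to take the place of the bottom row of \eqref{old}.

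For conical $X$ we go beyond formal deformations. Theorem \ref{Graded} constructs the whole of \eqref{old} for arbitrary proper crepant partial resolutions. The usual algebraization needs a relatively ample line bundle. Instead we glue open pieces of the deformations of several projective models. Corollary \ref{Diffeo} then answers the question from \cite{KS} for conical singularities. It also shows that such a singularity has a projective crepant resolution as soon as it has a proper one.

Several ideas come from earlier work. Namikawa \cite{Na2} compared deformations with their restrictions to Kleinian slices through a Cartesian square, and \cite{SMM} adapted this to partial resolutions. The last step in the proof of Theorem \ref{Torelli} is a variant of the dimension count in \cite{Na1}. Checking an equivalence of stacks on affine open sets is the method of Kaledin and Verbitsky \cite{KV} in the smooth case. Theorem \ref{Graded} uses the projective case as an input. For nonconical $X$ our results concern Artinian bases only, and we do not claim that deformations are unobstructed without the vanishing conditions.

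\subsection{Summary}

Section \ref{Fold} contains a fact about folded Dynkin diagrams, and Section \ref{Prelim} defines $\fP_X$ and $W_X$. In Section \ref{Bir} we describe proper partial resolutions in codimension two and cover them by open subsets of projective ones. In Section \ref{Def} we construct the period map and prove Theorem \ref{Torelli}. The main theorem is proved in Section \ref{MainSec}, and Section \ref{Alg} treats the conical case.

\subsection{Notation and Conventions}

Varieties are integral separated schemes of finite type over $\C$, and need not be quasi-projective. Germs, and cohomology with constant coefficients, refer to the analytic topology. The letter $A$ denotes an Artinian local $\C$-algebra with residue field $\C$. A \emph{cone} is the spectrum of a finitely generated algebra that is \emph{positively graded}, meaning graded by nonnegative integers with degree zero part $\C$. For a cone $B$, we write $\hat B(A)$ for the set of maps $\Spec A\to B$ sending the closed point to the vertex $0$. A hat on a family over a cone denotes completion along the central fiber. Quotient maps by finite groups are all called $q$.

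\section{Lie Theory and Folded Quotients}\label{Fold}

Let $\ft$ be the complex span of a simply laced root system, with simple roots $\alpha_k$ and Weyl group $W$. Let $\Gamma$ be a group of automorphisms of the Dynkin diagram. We allow $\Gamma$ to exchange adjacent nodes. For each $\Gamma$-orbit $j$ of nodes put $\beta_j=\sum_{k\in j}\alpha_k$. These vectors form a basis of $\ft^\Gamma$.

\begin{thm}[{\cite[1.30, 1.32]{St}}]\label{Steinberg}
The group $W^\Gamma$ acts faithfully on $\ft^\Gamma$ as a finite reflection group, with simple reflections the orthogonal reflections in the $\beta_j$.
\end{thm}

The next statement is well known (compare \cite[Section 8.8]{Slo}). We need it for fixed point schemes, so we include a proof.

\begin{prop}\label{Folding}
The natural map $\ft^\Gamma/W^\Gamma\to(\ft/W)^\Gamma$ is an isomorphism of schemes.
\end{prop}

\begin{proof}
The polynomial ring $\C[\ft]^W$ has a $\Gamma$-stable space of free homogeneous generators, so the target is an affine space. The map is finite. The sum of the positive roots is regular and $\Gamma$-fixed. The equivariant map $\ft\to\ft/W$ is \'etale at this point, hence so is the induced map of fixed loci. Thus our map is dominant. If $\lambda$ is regular and both $\lambda$ and $w\lambda$ lie in $\ft^\Gamma$, then $\gamma w\gamma^{-1}\lambda=w\lambda$ for all $\gamma\in\Gamma$, so $w\in W^\Gamma$. The map is therefore finite and birational with normal target.
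\end{proof}

\section{Preliminaries and Background}\label{Prelim}

\begin{df}
A \emph{symplectic variety} is a normal variety $X$ with a symplectic form $\omega$ on $X_{\reg}$ that extends to a regular form on a resolution of $X$. It is \emph{conical} if it is a cone and $\omega$ is homogeneous of some weight $d>0$.
\end{df}

Let $X$ be a symplectic variety of dimension $2n$. It has rational Gorenstein singularities \cite[Proposition 1.3]{Be} and finitely many symplectic leaves \cite[Theorem 2.3]{Kal}. Let $U=U_X$ be the open union of the leaves of codimension at most two. Its complement has codimension at least four. Each singular point of $U$ has an analytic neighborhood of the form $S\times D$ as a Poisson space, where $S$ is a neighborhood of a Kleinian singularity and $D\subset\C^{2n-2}$ is a standard symplectic polydisc \cite[Lemma 1.3]{Na1}. We call this a \emph{chart}. The minimal resolution $\pi:\tilde U\to U$ is symplectic, and is $\tilde S\times D$ over a chart, with $\tilde S\to S$ the minimal resolution.

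Let $f:\tilde U\to X$ be the induced map. Since $X$ is Cohen--Macaulay with rational singularities, the codimension bound gives $f_*\cO_{\tilde U}=\cO_X$ and $R^1f_*\cO_{\tilde U}=R^2f_*\cO_{\tilde U}=0$. Hence
\begin{equation}\label{depth}
H^i(\tilde U,\cO)=H^i(U,\cO)=H^i(X,\cO)\qquad\text{for } i\le 2.
\end{equation}

We will use the following theorem, which applies to symplectic varieties and to smooth varieties.

\begin{thm}[{\cite[Theorem 5.2]{Ke}}]\label{Kebekus}
Differential forms on the smooth loci of klt varieties can be pulled back along arbitrary morphisms of klt varieties. This operation respects composition, and agrees with the usual pullback wherever the latter is defined.
\end{thm}

Let $\cL$ be a leaf of codimension two and let $x\in\cL$. Put $\ft_x=H^2(\pi^{-1}(x),\C)=H^2(\tilde S,\C)$. The classes of the exceptional curves of $\tilde S$ are the simple roots of a root system in $\ft_x$, whose Weyl group we call $W_x$. The spaces $\ft_x$ form a local system on $\cL$, with monodromy a group $\Gamma$ of diagram automorphisms. Set $\fh_\cL=\ft_x^\Gamma$ and $W_\cL=W_x^\Gamma$. The exceptional prime divisors $E\subset\tilde U$ over $\cL$ correspond to the $\Gamma$-orbits $j$ of curves, and $[E]$ restricts to $\beta_j$. Choose a curve $C_E$ in this orbit. All choices are homologous in $\tilde U$.

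\begin{df}
Put $\fP_X=H^2(\tilde U,\C)$. The \emph{Namikawa Weyl group} $W_X\subset GL(\fP_X)$ is generated by the reflections
\[
s_E(\lambda)=\lambda-2\,\frac{\lambda\cdot C_E}{[E]\cdot C_E}\,[E],
\]
where $E$ runs over the exceptional prime divisors of $\pi$. We set $B_X=\fP_X/W_X$.
\end{df}

The following decomposition (compare \cite[Lemma 2.8]{Lo}) shows that this is the usual group when $X$ is conical.

\begin{lemma}\label{Decomp}
Restriction is an isomorphism $\fP_X\to H^2(X_{\reg},\C)\oplus\bigoplus_\cL\fh_\cL$. It identifies $W_X$ with $\prod_\cL W_\cL$, and the $s_E$ with the simple reflections. Hence
\[
B_X=H^2(X_{\reg},\C)\times\prod_\cL\fh_\cL/W_\cL.
\]
\end{lemma}

\begin{proof}
The space $U$ is a rational homology manifold whose singular locus has real codimension four. So $H^2(U,\C)\to H^2(X_{\reg},\C)$ is an isomorphism. It factors through $\fP_X$, so $\fP_X\to H^2(X_{\reg},\C)$ is onto. The kernel is spanned by the classes $[E]$, and these restrict to a basis of $\bigoplus\fh_\cL$. This proves the first claim. If $E$ corresponds to the orbit $j$, then $\lambda\cdot\beta_j=|j|\,\lambda\cdot C_E$ for every $\lambda$. Thus $s_E$ is the orthogonal reflection in $\beta_j$ on $\fh_\cL$, and is trivial on the other summands. Now apply Theorem \ref{Steinberg}.
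\end{proof}

Leaves are irreducible. So for a nonempty Zariski open $N\subset X$, the codimension two leaves of $N$ are the nonempty sets $\cL\cap N$, and they have the same $\fh_\cL$ and $W_\cL$.

\section{Proper Partial Resolutions and Birational Geometry}\label{Bir}

\begin{df}
A \emph{partial resolution} of a symplectic variety $X$ is a proper, birational, crepant morphism $\rho:X'\to X$ from a normal variety. We do not assume that $\rho$ is projective.
\end{df}

The form $\omega$ extends to $X'_{\reg}$, and crepancy says that its top power does not vanish. So $X'$ is a symplectic variety and $\rho$ is Poisson. Both varieties have rational singularities, so $R\rho_*\cO_{X'}=\cO_X$. Smooth varieties are factorial and terminal, so $\rho$ is an isomorphism over $X_{\reg}$.

\subsection{Structure in Codimension Two}

Put $U'=\rho^{-1}(U)$ and $V=U_{X'}$, and let $\tilde V\to V$ be the minimal resolution.

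\begin{lemma}\label{Structure}
\leavevmode
\begin{enumerate}
\item The map $\pi$ factors through $U'$. Over a chart, $U'$ is $S'\times D$, where $S'$ is obtained from $\tilde S$ by contracting the curves that lie in divisors exceptional over $X'$.
\item We have $U'\subset V$, and $\tilde U$ is the preimage of $U'$ in $\tilde V$.
\item The complements of $\tilde U$ in $\tilde V$ and of $U'$ in $X'$ have codimension at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull back the coordinates of $D$ to $\rho^{-1}(S\times D)$. Their Hamiltonian vector fields commute and lift the coordinate vector fields of $D$. As $\rho$ is proper, their flows exist for as long as the flows on $S\times D$ do. This gives $\rho^{-1}(S\times D)\cong S'\times D$, where $S'$ is the fiber over $0\in D$. The surface $S'$ is normal, and $S'\to S$ is proper, bimeromorphic and crepant. So $S'$ is a contraction of $\tilde S$. The rational map $\tilde U\dashrightarrow U'$ is therefore holomorphic, hence regular. This proves (1), and (2) follows because $S'$ has Kleinian singularities and minimal resolution $\tilde S$.

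Let $G\subset\tilde V$ be a prime divisor, and let $Z$ be the closure of its image in $X$. The restriction of $\omega$ to $G_{\reg}$ has rank $2n-2$. By Theorem \ref{Kebekus}, on a dense open subset of $G$ it is pulled back from $Z_{\reg}$. Hence $\dim Z\ge 2n-2$. So $Z$ meets $U$ and $G$ meets $\tilde U$. Every prime divisor of $X'$ has a strict transform on $\tilde V$, so (3) follows.
\end{proof}

\begin{cor}\label{Parabolic}
Restriction identifies $\fP_{X'}$ with $\fP_X$. It identifies $W_{X'}$ with the parabolic subgroup of $W_X$ generated by the $s_E$ for which $E$ is exceptional over $X'$.
\end{cor}

\begin{proof}
Removing a subset of complex codimension at least two from $\tilde V$ does not change $H^2$. Each exceptional divisor of $\tilde V\to V$ meets $\tilde U$ in an exceptional divisor $E$ of $\pi$. The same curve $C_E$ can be used for both, so they define the same reflection.
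\end{proof}

We write $W_{X'}=\prod_\cL W'_\cL$ with $W'_\cL\subset W_\cL$. In the setting of \cite{SMM}, this is the group defined there through the Mori fan.

\subsection{Projective Charts}

\begin{prop}\label{Charts}
Suppose that $X$ is affine, and let $N\subset X'$ be a nonempty affine open set. Then $N$ is isomorphic over $X$ to an open subset of a projective partial resolution $X_N\to X$, every prime divisor of which is a divisor on $X'$. In particular $W_{X'}\subset W_{X_N}$.
\end{prop}

\begin{proof}
The complement of $N$ is the support of an effective Weil divisor $H$. Put $\cR=\bigoplus_{m\ge0}H^0(X',\cO(mH))$. Let $Y\to X$ be a projective $\Q$-factorial terminalization \cite[Corollary 1.4.3]{BCHM}. By Lemma \ref{Structure}, it contains $\tilde U$ with complement of codimension at least two. The variety $U'$ has quotient singularities, so $H|_{U'}$ is $\Q$-Cartier. Let $\tilde H$ be the closure in $Y$ of its pullback to $\tilde U$. By Lemma \ref{Structure}(3), $\cR_m=H^0(Y,\cO(\lfloor m\tilde H\rfloor))$.

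The pair $(Y,\delta\tilde H)$ is klt for small rational $\delta>0$, and $K_Y\sim 0$. As $Y\to X$ is projective and birational, the log canonical ring of this pair is finitely generated over $\cO(X)$ \cite[Theorem 1.2]{BCHM}. After replacing $H$ by a multiple, we may therefore assume that $\cR$ is generated over $\cO(X)$ by $\cR_1$. The variety $X_N=\Proj\cR$ is normal and projective over $X$. The nonvanishing locus of $1\in\cR_1$ is $\Spec\bigcup_m\cR_m=N$.

The rest is the argument of \cite[Lemma 1.6]{HK}. Let $M$ be a normal variety with proper birational morphisms $M\to X'$ and $p:M\to X_N$. Suppose that a prime divisor $F\subset M$ is exceptional over $X'$ but not over $X_N$. Then $p_*\cO_M(F)$ strictly contains $\cO_{X_N}$. So for $m\gg0$, the sheaf $p_*\cO_M(F)\otimes\cO(m)$ has a section $g\notin\cR_m$. The sheaf $\cO(m)$ is generated by $\cR_m$, so along each prime divisor of $X'$ the pole of $g$ is bounded by $mH$. Thus $g\in\cR_m$, a contradiction. Hence every prime divisor of $X_N$ is a divisor on $X'$, and in particular $X_N\to X$ is crepant.
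\end{proof}

\section{Deformation Theory and the Period Map}\label{Def}

\subsection{Deformation Preliminaries}

Let $\PD_X(A)$ be the groupoid of flat Poisson $A$-schemes with an identification of the closed fiber with $X$, and let $\pd_X(A)$ be its set of isomorphism classes. We view a deformation as a sheaf of Poisson $A$-algebras on $X$. We use the following standard facts.

\begin{enumerate}
\item[(D1)] Sections of the structure sheaf of a deformation extend uniquely across subsets of codimension two. This follows from normality by induction on the length of $A$. Hence isomorphisms of deformations extend uniquely across such subsets.
\item[(D2)] The groupoids $\PD_X$ satisfy the Rim--Schlessinger condition \cite[Lemma 5.3]{SMM}. So $\pd_X$ has a hull if its tangent space is finite dimensional \cite{Sch}. If $\pd_X$ is prorepresentable, then automorphisms of deformations lift along surjections of Artinian rings \cite[Tag 06J8]{Stacks}.
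\item[(D3)] Let $g:Z\to X$ be a Poisson morphism with $g_*\cO_Z=\cO_X$ and $R^1g_*\cO_Z=0$. For a deformation $\cZ$ of $Z$, the functor $M\mapsto g_*(\cO_\cZ\otimes_AM)$ is exact on finite $A$-modules. So $g_*\cO_\cZ$ is flat and commutes with base change. This defines $g_*:\PD_Z\to\PD_X$.
\end{enumerate}

In particular we have $\rho_*$ and $f_*$. Any morphism between two deformations of one space is an isomorphism. It follows that $\pi_*$ commutes with analytification, and that pushing a deformation of $\tilde V$ forward to $X$ gives the same result as restricting it to $\tilde U$ and applying $f_*$.

A deformation $\cZ$ of a smooth symplectic variety or complex manifold $Z$ carries a relative symplectic form $\omega_\cZ$. The relative holomorphic de Rham complex resolves the constant sheaf $A$, so we can define
\[
\per_Z(\cZ)=[\omega_\cZ]-[\omega]\in H^2(Z,\C)\otimes\fm_A.
\]

\begin{thm}[{\cite[Theorem 3.6]{KV}}]\label{Smooth}
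If $Z$ is a smooth symplectic variety with $H^1(Z,\cO)=H^2(Z,\cO)=0$, then $\per_Z$ identifies $\pd_Z$ with the formal completion of $H^2(Z,\C)$ at zero.
\end{thm}

\subsection{Kleinian Singularities}

Fix a point $x$ of a codimension two leaf $\cL$, and a chart around it. Consider the germs $T=(X^{\an},x)$ and $\tilde T=(\tilde U^{\an},\pi^{-1}(x))$. Let $\cS\to\ft_x/W_x$ be the Slodowy deformation of $S$ and $\tilde\cS\to\ft_x$ its simultaneous resolution.

\begin{thm}[{\cite[Proposition 3.1]{Na1}, \cite[Section 1]{Na2}}]\label{Local}
The families $\cS\times D$ and $\tilde\cS\times D$ are universal Poisson deformations of $T$ and $\tilde T$. The period map of $\tilde\cS$ is a $W_x$-equivariant linear isomorphism.
\end{thm}

Thus $\per_{\tilde T}$ is an isomorphism, and there is an isomorphism
\begin{equation}\label{kappa}
\kappa_x:\pd_T\to\widehat{\ft_x/W_x}\qquad\text{with}\qquad\kappa_x\circ\pi_*=q\circ\per_{\tilde T}.
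\end{equation}
Since $q$ is injective on completed local rings, this equation determines $\kappa_x$. In particular $\kappa_x$ does not depend on the chart.

Let $\cX\in\PD_X(A)$ and put $t=\kappa_x(\cX)$. Then $\cX^{\an}$ is isomorphic to $\cS_t\times D$ on a neighborhood of $x$. Translating along $D$ shows that $\kappa_y(\cX)$ is the parallel transport of $t$ for all $y\in\cL$ near $x$. So $t$ is invariant under monodromy, and by Proposition \ref{Folding} it is an element
\[
\kappa_\cL(\cX)\in\widehat{\fh_\cL/W_\cL}(A).
\]

\begin{df}
The \emph{period map} $\per_X:\pd_X\to\hat B_X$ is given, in the coordinates of Lemma \ref{Decomp}, by
\[
\per_X(\cX)=\bigl(\per_{X_{\reg}}(\cX|_{X_{\reg}}),\ (\kappa_\cL(\cX))_\cL\bigr).
\]
\end{df}

By construction, the period map commutes with isomorphisms and with restriction to open subsets. By the uniqueness of $\kappa_x$, multiplying the symplectic forms by a scalar multiplies the period by that scalar. Equation \eqref{kappa} gives
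\begin{equation}\label{compat}
\per_X\circ f_*=q\circ\per_{\tilde U}.
\end{equation}

\subsection{Prorepresentability and Unobstructedness}

\begin{lemma}\label{Tangent}
If $H^1(X,\cO_X)=0$, then $\per_X$ is injective on tangent spaces.
\end{lemma}

\begin{proof}
Let $\cX$ be a first order deformation with period zero. All the $\kappa_x(\cX)$ vanish, so $\cX^{\an}$ is trivial near each point of $U$. The section of the coherent sheaf $T^1_U$ defined by $\cX$ thus vanishes analytically, hence algebraically. So the flat deformation underlying $\cX|_U$ is Zariski locally trivial.

Let $\tilde\Omega^\bullet_U$ be the de Rham complex of reflexive forms. By \cite[Remark 1.10 and the proof of Proposition 1.11]{Na1}, such Poisson deformations are classified by $\mathbb H^2(U,\tilde\Omega_U^{\ge1})$, and there is an exact sequence
\[
H^1(U,\cO_U)\to\mathbb H^2(U,\tilde\Omega^{\ge1}_U)\to\mathbb H^2(U,\tilde\Omega^\bullet_U)=H^2(U,\C).
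\]
The first group is zero by \eqref{depth}. Under $H^2(U,\C)\cong H^2(X_{\reg},\C)$, the second map sends a deformation, up to sign, to the variation of the class of its symplectic form. This is zero for $\cX$. So $\cX|_U$ is trivial, and $\cX$ is trivial by (D1).
\end{proof}

\begin{thm}\label{Torelli}
Let $X$ be a symplectic variety with $H^1(X,\cO_X)=0$. Then $\pd_X$ is prorepresentable and $\per_X$ is a closed immersion. If also $H^2(X,\cO_X)=0$, then $\per_X:\pd_X\to\hat B_X$ is an isomorphism. In that case $\pd_X$ is unobstructed.
\end{thm}

\begin{proof}
By Lemma \ref{Tangent} and (D2), there is a hull $\Spf R\to\pd_X$. The composite $\Spf R\to\hat B_X$ is injective on tangent spaces, so $\hat\cO_{B_X,0}\to R$ is surjective. In particular the composite is injective on $A$-points. A hull is surjective on $A$-points, so $\Spf R\cong\pd_X$. This proves the first claim.

If also $H^2(X,\cO_X)=0$, then $\pd_{\tilde U}\cong\hat\fP_X$ by \eqref{depth} and Theorem \ref{Smooth}. By \eqref{compat}, the injection $\hat\cO_{B_X,0}\to\hat\cO_{\fP_X,0}$ factors through $R$. Hence $\hat\cO_{B_X,0}\to R$ is injective as well. Finally, $B_X$ is smooth because $W_X$ is a reflection group.
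\end{proof}

\begin{Ex}\label{sharp}
A K3 surface has $H^1(\cO)=0$, but its period map is not surjective, because $\omega_\cX\wedge\omega_\cX=0$ confines the periods to a quadric. For an elliptic curve $C$, the surface $C\times\C$ has $H^2(\cO)=0$. Its period map is not injective, because the tangent space $\mathbb H^2(\Omega^{\ge1})$ contains the infinite dimensional cokernel of $H^1(\C)\to H^1(\cO)$. The theorem of the next section still applies to singular K3 surfaces and to $(C\times\C)/\{\pm1\}$.
\end{Ex}

\section{Main Theorem}\label{MainSec}

\begin{thm}[Main Theorem]\label{Main}
Let $\rho:X'\to X$ be any partial resolution of any symplectic variety, and let $q:B_{X'}\to B_X$ be the map given by Corollary \ref{Parabolic}. Then $\per_X\circ\rho_*=q\circ\per_{X'}$, and for every $A$ the functor
\[
(\rho_*,\per_{X'}):\PD_{X'}(A)\longrightarrow\PD_X(A)\times_{\hat B_X(A)}\hat B_{X'}(A)
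\]
is an equivalence of groupoids.
\end{thm}

\begin{proof}
There are three steps. In the first two we assume that $X$ is affine.

\textbf{1} (\textit{Isomorphism classes}): The higher cohomology of $\cO_X$ and $\cO_{X'}$ vanishes, so Theorem \ref{Torelli} identifies $\pd_X$ with $\hat B_X$ and $\pd_{X'}$ with $\hat B_{X'}$. By \eqref{depth} and Theorem \ref{Smooth}, $\pd_{\tilde V}=\pd_{\tilde U}=\hat\fP_X$. Applying \eqref{compat} to $X'$ and to $X$, we see that the pushforwards from $\pd_{\tilde V}$ to $\pd_{X'}$ and to $\pd_X$ are the two quotient maps. So $\rho_*$ and $q$ agree after composition with $\hat\fP_X\to\hat B_{X'}$. That map is injective on rings, so $\rho_*=q$. Thus the square commutes, and our functor is bijective on isomorphism classes.

\textbf{2} (\textit{Automorphisms}): We show by induction on the length of $A$ that $\Aut(\cX')\to\Aut(\rho_*\cX')$ is bijective for all $\cX'\in\PD_{X'}(A)$. Let $A\to\bar A$ be a small extension with kernel $I$, and write $\cX=\rho_*\cX'$. Let $P(X)$ be the space of Poisson derivations of $\cO_X$. We have a commutative diagram
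\[
\begin{tikzcd}[column sep=small]
1\arrow[r] & P(X')\otimes I\arrow[r]\arrow[d] & \Aut(\cX')\arrow[r]\arrow[d] & \Aut(\cX'_{\bar A})\arrow[r]\arrow[d] & 1\\
1\arrow[r] & P(X)\otimes I\arrow[r] & \Aut(\cX)\arrow[r] & \Aut(\cX_{\bar A})\arrow[r] & 1.
\end{tikzcd}
\]
The rows are exact by (D2), since both functors are prorepresentable. By normality, $P(X)$ is the space of closed $1$-forms on $X_{\reg}$, and likewise for $X'$. The left arrow is restriction from $X'_{\reg}$ to $X_{\reg}$, which is bijective by Theorem \ref{Kebekus}. The right arrow is bijective by induction, so the middle one is too. This proves the theorem for affine $X$.

\textbf{3} (\textit{Gluing}): Now let $X$ be arbitrary. For a Zariski open $N\subset X$, put $N'=\rho^{-1}(N)$ and
\[
Q(N)=\prod_{\cL\cap N\ne\emptyset}\widehat{\fh_\cL/W_\cL}(A),\qquad
Q'(N)=\prod_{\cL\cap N\ne\emptyset}\widehat{\fh_\cL/W'_\cL}(A).
\]
The leaves are irreducible, so $Q$ and $Q'$ are Zariski sheaves. By Lemma \ref{Decomp},
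\begin{align*}
\hat B_N(A)&=(H^2(N_{\reg},\C)\otimes\fm_A)\times Q(N),\\
\hat B_{N'}(A)&=(H^2(N_{\reg},\C)\otimes\fm_A)\times Q'(N).
\end{align*}
The first components of $\per_{N'}(\cX')$ and of $\per_N(\rho_*\cX')$ are both the period of $\cX'|_{N_{\reg}}$. The identity $\per_N\circ\rho_*=q\circ\per_{N'}$ for the second components can be checked locally, so it follows from Step 1. Cancelling the common first factor, the functor in the theorem is the value at $N=X$ of
\[
\PD_{N'}(A)\longrightarrow\PD_N(A)\times_{Q(N)}Q'(N).
\]
As $N$ varies, this is a morphism of stacks on the Zariski topology of $X$. It is an equivalence for every affine $N$, so it is an equivalence.
\end{proof}

\begin{cor}\label{Galois}
Let $\rho:X'\to X$ be any partial resolution.
\begin{enumerate}
\item The map $\rho_*:\pd_{X'}\to\pd_X$ is relatively representable, finite and flat, of degree $[W_X:W_{X'}]$.
\item Partial resolutions of $X$ with the same exceptional divisors have equivalent groupoids of Poisson deformations.
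\item Suppose that $\pd_X$ has a finite dimensional tangent space, and let $R_X$ be its hull. Then $R_{X'}=R_X\otimes_{\cO(B_X)}\cO(B_{X'})$ is a hull of $\pd_{X'}$. If $\pd_{X'}$ is unobstructed, so is $\pd_X$. If $Y\to X'$ is a partial resolution with terminal singularities, then $W_X$ acts on $R_Y$, and
\[
R_{X'}=R_Y^{W_{X'}},\qquad R_X=R_Y^{W_X}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
The map $B_{X'}\to B_X$ is a finite surjection of affine spaces, hence flat, and $0$ is the only point over $0$. This gives (1). Part (2) follows from Corollary \ref{Parabolic}. For (3), smoothness and bijectivity on tangent spaces are preserved by base change, so $R_{X'}$ is a hull. Regularity descends along the flat local map $R_X\to R_{X'}$. A terminal variety is smooth in codimension two, so $W_Y$ is trivial and $R_Y=R_X\otimes_{\cO(B_X)}\cO(\fP_X)$. Taking invariants under a finite group commutes with this tensor product.
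\end{proof}

\section{Algebraization}\label{Alg}

From now on $X$ is conical, and $\C^*$ acts on $\fP_X$ with weight $d$.

\subsection{Graded Deformations}

\begin{df}
Let $X'$ be a partial resolution of $X$. A \emph{graded deformation} of $X'$ over a cone $T$ is a flat Poisson $T$-scheme $\cW$ with central fiber $X'$, together with a $\C^*$-action. The action must cover the action on $T$, give the bracket weight $-d$, and lift the action on $X$. We also require that $\cW$ have an equivariant proper $T$-morphism to a cone. It is \emph{universal} if every graded deformation is isomorphic to its pullback along a unique equivariant map.
\end{df}

The properness condition rules out extra pieces unrelated to the central fiber. The group $\C^*$ acts trivially on cohomology, so the period of $\hat\cW$ is equivariant. It is therefore the completion of an equivariant map $T\to B_{X'}$.

\begin{thm}[{\cite[Theorem 5.5]{Na1}, \cite{Na3}, \cite[Proposition 2.12]{Lo}, \cite[Theorem 5.21]{SMM}}]\label{Projective}
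The variety $X$ has an affine graded deformation $\cX$ over an affine space, which is universal among affine graded deformations and is formally universal. Every projective partial resolution $X'$ has a formally universal graded deformation $\cX'$ over an affine space, with an equivariant projective Poisson morphism $\cX'\to\cX$ that extends $\rho$ and covers a map of bases. If $Y\to X'$ is a projective $\Q$-factorial terminalization, then $\cY\to\cX$ factors through $\cX'$ and is an isomorphism on general fibers.
\end{thm}

By Theorems \ref{Torelli} and \ref{Main}, the period maps identify these bases with $B_X$ and $B_{X'}$, and the map between them with $q$. The last sentence of Theorem \ref{Projective} shows that $\cX'\to\cX\times_{B_X}B_{X'}$ is an isomorphism over a dense open subset of $B_{X'}$.

\begin{lemma}\label{Cone}
Let $\cW\to\Spec R$ be an equivariant proper morphism to a cone. Every nonempty closed invariant subset of $\cW$ meets the fiber over the vertex. If $\cW$ is integral and $J\subsetneq R$ is a homogeneous ideal, then the zero locus of $J$ in $\cW$ is connected.
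\end{lemma}

\begin{proof}
The image of a nonempty closed invariant set is closed and invariant, so it contains the vertex. If $\cW$ is integral, then $R'=\Gamma(\cW,\cO)$ is a graded domain finite over $R$, hence positively graded. So $\Spec R'/JR'$ is connected, and the proper surjection $\cW\to\Spec R'$ has connected fibers.
\end{proof}

\begin{lemma}\label{Maps}
Let $\cW_1$ and $\cW_2$ be graded deformations over $T$ of two partial resolutions of $X$. Suppose that both have equivariant proper Poisson $T$-morphisms, extending the maps to $X$, to one affine graded deformation $\Spec R$ of $X$. Then every morphism $\hat\cW_1\to\hat\cW_2$ over $\Spf\hat R$ is the completion of a unique equivariant Poisson morphism $\cW_1\to\cW_2$ over $\Spec R$.
\end{lemma}

\begin{proof}
The open set over which both maps to $\Spec R$ are isomorphisms is invariant, and by flatness it contains $X_{\reg}$. So it contains $\{g\ne0\}$ for some homogeneous $g\in R$ with $g|_X\ne0$. By flatness, $g$ is a nonzerodivisor on $\cW_1$ along the central fiber, and hence everywhere by Lemma \ref{Cone}.

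Let $G\subset\cW_1\times_R\cW_2$ be the schematic closure of the locus $g\neq0$. By \cite[Th\'eor\`eme 5.4.1]{EGA}, the given formal morphism comes from a morphism of schemes over $\hat R$. Its graph is $G\otimes_R\hat R$, because schematic closure commutes with flat base change. So $G\to\cW_1$ is an isomorphism over a neighborhood of the vertex of $\Spec R$, and hence everywhere by equivariance. The resulting morphism is unique, equivariant and Poisson, because this holds where $g\ne0$.
\end{proof}

\subsection{The Universal Graded Deformation}

\begin{thm}\label{Graded}
Let $X$ be conical, and let $X'\to X$ be any partial resolution, not necessarily projective.
\begin{enumerate}
\item The $\C^*$-action lifts to $X'$, and $X'$ has a universal graded deformation $\cX'\to B_{X'}=\fP_X/W_{X'}$. It is formally universal, and $\cX'$ is a variety.
\item There is an equivariant proper Poisson morphism $\cX'\to\cX\times_{B_X}B_{X'}$ extending $\rho$. It is an isomorphism over a dense open subset of $B_{X'}$.
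\item Every partial resolution $X''\to X'$ extends to a commutative diagram
\[
\begin{tikzcd}
\cX'' \arrow[r]\arrow[d] & \cX' \arrow[r]\arrow[d] & \cX \arrow[d]\\
\fP_X/W_{X''} \arrow[r,"q"] & \fP_X/W_{X'} \arrow[r,"q"] & \fP_X/W_X.
\end{tikzcd}
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $B=B_{X'}$ and $\cX_B=\cX\times_{B_X}B=\Spec R$. The proof has five steps.

\textbf{1} (\textit{Projective models}): Cover $X'$ by finitely many affine open sets $N_i$, and choose $N_i\subset X_i$ as in Proposition \ref{Charts}. Since $W_{X'}\subset W_{X_i}$, we can pull back the family of Theorem \ref{Projective} along $B\to B_{X_i}$. This gives graded deformations $\cX_i\to B$ of the $X_i$, projective over $\cX_B$. The schemes $\cX_B$ and $\cX_i$ are normal along their central fibers, so by Lemma \ref{Cone} they are normal varieties. The maps $\cX_i\to\cX_B$ are isomorphisms near $X_{\reg}$. We regard all their local rings as subrings of the fraction field $K$ of $R$.

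By Theorem \ref{Main}, there is a formal deformation $\fX'$ of $X'$ over $\hat B$ whose period is the identity and whose pushforward is $\hat\cX_B$. We claim that
\begin{equation}\label{formaliso}
\fX'|_{N_i}\cong\hat\cX_i|_{N_i}\qquad\text{over }\hat\cX_B.
\end{equation}
Let $U_i\subset X_i$ be the preimage of $U$. Every divisor of $X_i$ is a divisor on $X'$, so Lemma \ref{Structure}(1) gives a partial resolution $\sigma:U'\to U_i$. It is an isomorphism over $N_i\cap U_i$. The deformations $\sigma_*(\fX'|_{U'})$ and $\hat\cX_i|_{U_i}$ have the same period and the same pushforward to $U$. By Theorem \ref{Main} for $U_i\to U$, they are isomorphic over $\hat\cX_B|_U$. This gives \eqref{formaliso} on $N_i\cap U'$. It extends to $N_i$ by Lemma \ref{Structure}(3) and (D1).

\textbf{2} (\textit{Comparing local rings}): Let $v\in N_i\cap N_j$ be a closed point. By \eqref{formaliso}, the completions of $\cO_{\cX_i,v}$ and $\cO_{\cX_j,v}$ are isomorphic $R$-algebras. By faithful flatness, a fraction $a/b$ with $a,b\in R$ lies in $\cO_{\cX_i,v}$ if and only if $a\in b\,\hat\cO_{\cX_i,v}$. Therefore
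\begin{equation}\label{rings}
\cO_{\cX_i,v}=\cO_{\cX_j,v}\quad\text{inside }K.
\end{equation}

\textbf{3} (\textit{A common roof}): Let $\cZ$ be the irreducible component of the fiber product of the $\cX_i$ over $\cX_B$ that dominates $\cX_B$, with its reduced structure. The projections $p_i:\cZ\to\cX_i$ are equivariant, projective and birational. Let $Z_0$ be the reduced fiber of $\cZ$ over $0\in B$. It is connected by Lemma \ref{Cone}. Put $O_i=p_i^{-1}(N_i)$, an open subset of $Z_0$. We claim:
\begin{itemize}
\item[$(*)$] The $O_i$ cover $Z_0$, and on $O_i\cap O_j$ the maps $p_i$ and $p_j$ agree as maps to $X'$.
\end{itemize}
Let $G_i\subset Z_0\times_XN_i$ be the graph of $p_i:O_i\to N_i$. It is closed, because $X_i$ is separated. Suppose that $p_i(z)=v\in N_i\cap N_j$ for a closed point $z$. By \eqref{rings}, $\cO_{\cZ,z}$ dominates $\cO_{\cX_j,v}$, so $p_j(z)=v$. Hence $G_i$ and $G_j$ agree over $N_i\cap N_j$, and they glue to a closed subset $G\subset Z_0\times_XX'$.

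The projection $G\to Z_0$ is proper because $\rho$ is. It is an open immersion on each $G_i$, so it is a finite \'etale cover. It has degree one at points over $X_{\reg}$. Since $Z_0$ is connected, it is an isomorphism. This proves $(*)$.

\textbf{4} (\textit{Gluing}): Let $\cB_{ij}$ be the set of points $z$ of the scheme $\cZ$ with $\cO_{\cX_i,p_i(z)}\ne\cO_{\cX_j,p_j(z)}$. Its complement is the preimage of the open set where $\cX_i\dashrightarrow\cX_j$ is a local isomorphism. So $\cB_{ij}$ is closed and invariant. By $(*)$ and \eqref{rings}, it is disjoint from $O_i\cap O_j$.

We claim that no irreducible component $\cB$ of $\cB_{ij}$ meets both $O_i$ and $O_j$. Let $\eta$ be the generic point of $\cB$. If $\cB$ meets $O_k\cap O_l$, then $\eta\notin\cB_{kl}$, so $\cO_{\cX_k,p_k(\eta)}=\cO_{\cX_l,p_l(\eta)}$. The set $\cB$ is invariant, so $\cB\cap Z_0$ is connected by Lemma \ref{Cone}. It is covered by the $O_k$. Hence $\cO_{\cX_k,p_k(\eta)}$ is the same ring for all $k$ such that $O_k$ meets $\cB$. As $\eta\in\cB_{ij}$, the claim follows.

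Let $\cV_i\subset\cX_i$ be obtained by removing $p_i(\cB)$ for every $j$ and every component $\cB$ of $\cB_{ij}$ that misses $O_i$. This is an invariant open set containing $N_i$. The open sets $p_i^{-1}(\cV_i)$ are invariant and cover $Z_0$, so they cover $\cZ$. By the claim,
\begin{equation}\label{good}
p_i^{-1}(\cV_i)\cap p_j^{-1}(\cV_j)\cap\cB_{ij}=\emptyset.
\end{equation}
Define $\cX'$ by gluing the $\cV_i$, identifying two points when they have the same local ring in $K$. This is an integral scheme of finite type over $R$. It inherits a $\C^*$-action and a Poisson bracket, and it is flat over $B$.

A valuation ring of $K$ containing $R$ has a unique center $z$ on $\cZ$. It has a center on $\cV_i$ exactly when $z\in p_i^{-1}(\cV_i)$, and that center is then $p_i(z)$. This happens for some $i$, and by \eqref{good} all these centers give the same point of $\cX'$. By the valuative criterion for integral schemes, $\cX'$ is separated and proper over $\cX_B$. Over a dense open subset of $B$ the map $\cX'\to\cX_B$ is a local isomorphism, since each $\cX_i\to\cX_B$ is. Being proper and birational, it is an isomorphism there.

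A point of $\cV_i$ over $0\in B$ is $p_i(z)$ for some $z\in Z_0$. By $(*)$ we have $z\in O_j$ for some $j$, and by \eqref{good} the point is identified with $p_j(z)\in N_j$. So the $N_j$ cover the central fiber of $\cX'$. By \eqref{rings} and $(*)$, $N_i$ and $N_j$ are identified exactly along their intersection in $X'$. Thus the central fiber is $X'$, which therefore carries a lift of the $\C^*$-action. The isomorphisms \eqref{formaliso} agree over $X_{\reg}$, so they glue to an isomorphism $\hat\cX'\cong\fX'$. Hence the period of $\hat\cX'$ is the identity, and $\cX'$ is formally universal by Theorem \ref{Torelli}.

\textbf{5} (\textit{Universality}): Let $\cW$ be a graded deformation of $X'$ over a cone $T$ with vertex ideal $\fm$. Put $R_\cW=\Gamma(\cW,\cO)$. This ring is finite over a positively graded algebra, and $\cW$ is proper over it. By the theorem on formal functions and (D3), $R_\cW/\fm^kR_\cW$ is the pushforward to $X$ of $\cW$ modulo $\fm^k$. By the graded Nakayama lemma and the local criterion for flatness, $\Spec R_\cW$ is an affine graded deformation of $X$.

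Let $b:T\to B$ be the period of $\cW$. The period of $\Spec R_\cW$ is $q\circ b$, so $\Spec R_\cW\cong b^*\cX_B$ by Theorem \ref{Projective}. Now $\cW$ and $b^*\cX'$ have the same period and the same pushforward. By Theorem \ref{Main}, their completions are isomorphic over $\Spf\hat R_\cW$. Lemma \ref{Maps}, applied in both directions, gives $\cW\cong b^*\cX'$. The map $b$ is unique because it must be the period. This finishes (1) and (2).

For (3), Theorem \ref{Main} identifies the pushforward of $\hat\cX''$ to $X'$ with the completion of $\cX'\times_BB_{X''}$, compatibly with the maps to $\hat\cX$. Lemma \ref{Maps} then gives the morphism $\cX''\to\cX'\times_BB_{X''}$.
\end{proof}

\subsection{Crepant Resolutions}

\begin{cor}\label{Diffeo}
All proper crepant resolutions of a conical symplectic variety $X$ are diffeomorphic to the general fiber of $\cX$, and hence to each other. If one exists, then $X$ has a projective crepant resolution.
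\end{cor}

\begin{proof}
Let $Y$ be a proper crepant resolution. Then $W_Y$ is trivial, and $\cY\to\fP_X$ is smooth by Lemma \ref{Cone}. By Theorem \ref{Graded}(2), $\cY_\lambda\cong\cX_{q(\lambda)}$ for general $\lambda$. So $X$ has a Poisson smoothing, and by \cite[Corollary 5.6]{Na1} it has a projective crepant resolution.

It remains to see that $\cY_\lambda$ is diffeomorphic to $Y$ for small $\lambda$. We follow an argument of Slodowy, as used in \cite[Section 1]{Na2}. Choose homogeneous generators $g_k$ of the coordinate ring of $\cX\times_{B_X}\fP_X$. Choose exponents $m_k>0$ so that $\nu=\sum|g_k|^{2m_k}$ satisfies $\nu(t\cdot y)=|t|^e\nu(y)$ for some $e>0$. Then $\nu$ is a proper smooth function on $\cY$.

By homogeneity, $\nu|_Y$ has no critical point on the level $\nu=1$. By compactness, the same holds for $\nu|_{\cY_\lambda}$ for all $\lambda$ in a small ball around zero. Rescaling shows that $\nu|_{\cY_\lambda}$ then has no critical point with $\nu\ge1$. So $\cY_\lambda$ is diffeomorphic to the interior of the compact manifold with boundary $\cY_\lambda\cap\{\nu\le1\}$. These manifolds are diffeomorphic to each other by Ehresmann's theorem.
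\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[AP]{AP} M. Arbo and N. Proudfoot, \emph{Hypertoric varieties and zonotopal tilings}, Int. Math. Res. Not. (2016).

\bibitem[Be]{Be} A. Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem[HK]{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).

\bibitem[Hu]{Hu} A. Hubbard, \emph{All crepant resolutions of hyperpolygon spaces via their Cox rings}, arXiv:2406.04117.

\bibitem[Kal]{Kal} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).

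\bibitem[KV]{KV} D. Kaledin and M. Verbitsky, \emph{Period map for non-compact holomorphically symplectic manifolds}, Geom. Funct. Anal. 12 (2002).

\bibitem[KS]{KS} D. Kaplan and T. Schedler, \emph{Nonprojective crepant resolutions of quiver varieties}, arXiv:2505.08624.

\bibitem[Ke]{Ke} S. Kebekus, \emph{Pull-back morphisms for reflexive differential forms}, Adv. Math. 245 (2013).

\bibitem[LMP]{LMP} C. Lehn, G. Mongardi and G. Pacienza, \emph{The Morrison--Kawamata cone conjecture for singular symplectic varieties}, arXiv:2207.14754.

\bibitem[Lo]{Lo} I. Losev, \emph{Deformations of symplectic singularities and orbit method for semisimple Lie algebras}, Selecta Math. 28 (2022).

\bibitem[Ma]{Ma} E. Markman, \emph{Modular Galois covers associated to symplectic resolutions of singularities}, J. Reine Angew. Math. 644 (2010).

\bibitem[Na1]{Na1} Y. Namikawa, \emph{Poisson deformations of affine symplectic varieties}, Duke Math. J. 156 (2011).

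\bibitem[Na2]{Na2} Y. Namikawa, \emph{Poisson deformations of affine symplectic varieties II}, Kyoto J. Math. 50 (2010).

\bibitem[Na3]{Na3} Y. Namikawa, \emph{Notes on Poisson deformations of symplectic varieties}, arXiv:2601.01131.

\bibitem[SMM]{SMM} A. San Miguel Malaney, \emph{Partial resolutions of affine symplectic singularities}, arXiv:2311.13593.

\bibitem[Sch]{Sch} M. Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. 130 (1968).

\bibitem[Slo]{Slo} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[St]{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem[XZG]{XZ} C. Xu, Z. Zhuang and H. Guenancia, \emph{Stable degeneration, non-degenerate forms, and Kaledin's conjecture}, arXiv:2606.02401.

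\end{thebibliography}

\end{document}
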